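\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}
\title{Generic convergence to equilibrium in quasistatic nonlinear viscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-time behaviour of a quasistatic viscoelastic bar with fixed ends and a non-monotone stress-strain function. Ball and \c{S}eng\"ul proved that all solutions converge to equilibrium if a nondegeneracy condition holds, and Park and Pego showed that otherwise some may fail to do so. We prove that the condition is unnecessary for an open and dense set of positive initial strains in $L^2$, whenever the stress is locally Lipschitz and piecewise strictly monotone. The number of phases and the end displacement are arbitrary. For a residual set of data the solution is moreover Lyapunov stable, and its limit avoids the spinodal region. Without piecewise monotonicity, we weaken the nondegeneracy condition and show that all solutions taking finitely many values converge.
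\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the behaviour as $t\to\infty$ of solutions to the equation of quasistatic viscoelasticity
\begin{equation}\label{e:y}
\big(\sigma(y_x)+y_{xt}\big)_x=0,\qquad x\in(0,1),
\end{equation}
subject to $y(0,t)=0$ and $y(1,t)=\mu>0$. The unknown $y$ is the deformation of a bar and $\sigma$ is its elastic stress. For the strain $p=y_x$ we obtain the problem
\begin{equation}\tag{$P$}
p_t=c(t)-\sigma(p),\qquad c(t)=\int_0^1\sigma(p(x,t))\,dx,\qquad p(\cdot,0)=p_0,
\end{equation}
where $\int_0^1p_0\,dx=\mu$. The equilibria are the strains of mean $\mu$ for which $\sigma(p)$ is constant. When $\sigma$ is not monotone, as in the model of phase transformations of \citet{Er}, they form continua, and dissipation of energy does not by itself select a limit. The same equation results from omitting diffusion in the mass-conserving model of \citet{RS}.

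\citet{BS} showed that $(P)$ generates a semiflow with relatively compact orbits in $L^2$. They proved that every solution converges if $\sigma$ is $C^1$, has a null set of critical points, and satisfies a form of the nondegeneracy condition of \citet{AB}: the derivatives of the local inverses of $\sigma$ must be linearly independent on every interval of regular values. They also gave a weaker condition for real analytic cubic-like $\sigma$. Some condition is needed, since \citet{PP} constructed nonconvergent solutions for a cubic and for a piecewise linear $\sigma$.

It is then natural to ask whether most solutions converge when nondegeneracy fails. \citet{HMNW} proved convergence for bistable $\sigma$ and bounded data whose level sets all have measure zero. For the cubic, \citet[Proposition 1]{PP} showed that nonconvergence requires a level set of measure exactly $\frac13$. For a piecewise $C^1$ stress with any number of phases, solutions taking finitely many values converge (\citealp{Pe}; see \citealp{PP} for a corrected and simpler proof). Such data are dense, but they form a meagre set, and this result says nothing about the solutions that start near them.

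Our main result, Theorem \ref{t:open}, states that if $\sigma$ has finitely many intervals of strict monotonicity, then for every $\mu>0$ convergence holds for an open and dense set of positive initial strains. No nondegeneracy condition is imposed, and $\sigma$ need only be locally Lipschitz. In particular the result covers all real analytic stresses satisfying the standing hypotheses of \citet{BS}. Theorem \ref{t:res} adds that a generic solution is Lyapunov stable and that its limit has no mass where $\sigma$ is decreasing. We first prove two results which do not need piecewise monotonicity. Theorem \ref{t:fin} extends Pego's theorem to locally Lipschitz $\sigma$, and Theorem \ref{t:nd} contains the nondegeneracy criteria of Ball and \c{S}eng\"ul.

The main difficulty is to remove mass from the decreasing branches of $\sigma$. The constraint on the mean can hold one value of a finite-valued solution on such a branch in a stable way. If that value is simply split, then $c(t)$ may pass a local extremum of $\sigma$, after which other values can enter the decreasing branches. We use an $L^1$ contraction property with indefinite signs to split the value repeatedly while keeping $c(t)$ away from the extrema, and finish with a connectedness argument. Releasing small masses from an unstable value is the device by which \citet{PP} produce oscillations. Here it serves the opposite purpose.

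Section \ref{s:prel} collects preliminary facts, Section \ref{s:lip} treats general Lipschitz stresses, and generic convergence is proved in Section \ref{s:gen}.

\section{Preliminaries}\label{s:prel}

\subsection{Assumptions}

Throughout we adopt the standing hypotheses of \citet[Section 4]{BS}, which can be written as follows.\medskip

\noindent(H1) $\sigma:(0,\infty)\to\mathbb R$ is locally Lipschitz.\\
(H2) $\sigma(p)\to-\infty$ as $p\to0+$, and $\sigma'$ has a positive lower bound near $0$.\\
(H3) For large $p$, $\sigma$ is positive and strictly increasing, and $\int^\infty dp/\sigma(p)<\infty$.\medskip

\noindent In particular $\sigma(p)\to\infty$ as $p\to\infty$. We fix $\mu>0$ and work in the complete metric space
\[
X=\Big\{q\in L^2(0,1):q\ge0\text{ a.e.},\ \int_0^1q\,dx=\mu\Big\}.
\]
The \emph{stress} of an equilibrium $e\in X$ is the constant $\sigma(e)$.

\begin{theorem}[{\citealp[Sections 3 and 4.2]{BS}}]\label{t:BS}
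Problem $(P)$ generates a semiflow $p(\cdot,t)=T(t)p_0$ on $X$, jointly continuous in $(p_0,t)\in X\times[0,\infty)$, with the following properties.
\begin{enumerate}
\item[\rm(i)] For each $\tau>0$ there is a compact interval in $(0,\infty)$, independent of $p_0$, containing $p(x,t)$ for a.e.\ $x$ and all $t\ge\tau$. Thus $c$ is continuous on $(0,\infty)$.
\item[\rm(ii)] For a.e.\ $x$, the function $p(x,\cdot)$ is a solution on $(0,\infty)$ of
\begin{equation}\label{e:scalar}
\dot z=c(t)-\sigma(z).
\end{equation}
\item[\rm(iii)] $\int_1^\infty\|p_t\|_2^2\,dt<\infty$, the orbit is relatively compact, and its $\omega$-limit set $\omega(p_0)$ consists of equilibria.
\item[\rm(iv)] If $p_0=\sum_{i=1}^Np_i(0)\chi_{E_i}$, where $p_i(0)>0$ and the $E_i$ partition $(0,1)$, then $p=\sum_ip_i(t)\chi_{E_i}$, where the $p_i$ are positive and satisfy, for $t\ge0$,
\begin{equation}\label{e:ode}
\dot p_i=\sum_{l=1}^Nm_l\sigma(p_l)-\sigma(p_i),\qquad m_l=\meas E_l.
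\end{equation}
\end{enumerate}
\end{theorem}

Let $K_0$ be the interval in (i) for $\tau=1$. We fix $K=[a,b]\subset(0,\infty)$ containing every $z$ for which $\sigma(z)$ is within distance $1$ of $\sigma(K_0)$. We write $M=\max_K|\sigma|$, and $L$ for a Lipschitz constant of $\sigma$ on $K$.

By (H1)--(H3), solutions of \eqref{e:scalar} starting at a positive time exist for all later times, and distinct solutions never meet. We shall often use the following familiar observation (cf.\ \citealp{PP}).

\begin{lemma}\label{l:gap}
Two distinct solutions of \eqref{e:scalar} cannot both remain, for all large $t$, in a compact interval on which $\sigma$ is strictly decreasing.
\end{lemma}
\begin{proof}
If $u<v$ were such solutions, then $\frac d{dt}(v-u)=\sigma(u)-\sigma(v)>0$ for large $t$. So $v-u$ would be bounded away from zero, hence so would its derivative, and $v-u$ would be unbounded.
\end{proof}

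\subsection{Finite-dimensional initial data}

We call the data and solutions in Theorem \ref{t:BS}(iv) \emph{step data} and \emph{step solutions}, and refer to $p_i$ as a \emph{particle} of \emph{mass} $m_i$. Step data are dense in $X$. Particles may coincide. Masses are positive unless we say otherwise, but we sometimes adjoin a particle of mass zero. This is a solution of \eqref{e:scalar} which does not affect the other particles. Let
\[
Z_N=\Big\{(m,q)\in[0,1]^N\times(0,\infty)^N:\ \sum_im_i=1,\ \sum_im_iq_i=\mu\Big\}.
\]
We say that $(m,q)\in Z_N$ is \emph{reached from $U\subset X$ at time $\tau$} if some step solution starting in $U$ has masses $m_i$ and satisfies $p_i(\tau)=q_i$. The next lemma allows us to make small perturbations at any finite time.

\begin{lemma}\label{l:open}
If $U\subset X$ is open and $\tau\ge0$, the set of pairs reached from $U$ at time $\tau$ is relatively open in $Z_N$.
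\end{lemma}
\begin{proof}
Let $(m,q)$ be reached, and let $(\tilde m,\tilde q)\in Z_N$ be close to it. By continuous dependence, \eqref{e:ode} with masses $\tilde m$ can be solved backwards from $\tilde q$ on $[0,\tau]$. The initial values are close to the original ones, and the mean is conserved. A partition with measures $\tilde m_i$ is obtained by altering the original partition on a set of small measure. The resulting step datum lies in $U$.
\end{proof}

\subsection{Lyapunov functions}

For smooth $F$ the following Lyapunov functions are those used by \citet{BS}, after \citet{AB} and \citet{NP}.

\begin{lemma}\label{l:lyap}
Let $F$ be bounded and nondecreasing, and set
\[
\mathcal L_F(q)=\int_0^1\int_\mu^{q(x)}F(\sigma(z))\,dz\,dx.
\]
Then $\mathcal L_F$ is continuous on $X$, and for $1\le t_0\le t_1$
\begin{equation}\label{e:lyap}
\mathcal L_F(p(t_0))-\mathcal L_F(p(t_1))=\int_{t_0}^{t_1}\!\!\int_0^1\big(F(\sigma(p))-F(c)\big)\big(\sigma(p)-c\big)\,dx\,dt\ge0.
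\end{equation}
\end{lemma}
\begin{proof}
Continuity is clear. For $z\in C^1([t_0,t_1])$ the formula $\int_{z(t_0)}^{z(t_1)}g=\int_{t_0}^{t_1}g(z)\dot z\,dt$ extends from continuous to bounded Borel $g$ by the monotone class theorem. Apply it with $g=F\circ\sigma$ and $z=p(x,\cdot)$, integrate in $x$, and use $\int_0^1(\sigma(p)-c)\,dx=0$.
\end{proof}

In particular, for every $s\in\mathbb R$ the function
\begin{equation}\label{e:V}
V_s(q)=\int_0^1\Phi_s(q(x))\,dx,\qquad \Phi_s(z)=\int_\mu^z\chi_{\{\sigma<s\}}(r)\,dr,
\end{equation}
is nondecreasing along solutions for $t\ge1$.

For $\sigma$ not constant on any interval, the next lemma follows from \citet[Lemma 3.4]{NP}.

\begin{lemma}\label{l:c}
If $c(t)$ converges as $t\to\infty$, then $p(\cdot,t)$ converges a.e.\ and in $L^2$ to an equilibrium.
\end{lemma}
\begin{proof}
Let $c(t)\to s$ and take $F(r)=\sgn(r-s)$, with $\sgn0=0$. Where $\sigma(p)=s$ the integrand in \eqref{e:lyap} equals $|p_t|$. Hence for a.e.\ $x$
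\begin{equation}\label{e:flat}
\int_1^\infty|p_t(x,t)|\,\chi_{\{\sigma(p(x,t))=s\}}\,dt<\infty.
\end{equation}
Suppose that $p(x,\cdot)$ does not converge for such an $x$. Then it traverses some interval infinitely often in both directions. A point $z$ with $\sigma(z)\ne s$ can be crossed in only one direction for large $t$, so $\sigma=s$ on this interval. This contradicts \eqref{e:flat}. Convergence in $L^2$ follows from the uniform bounds.
\end{proof}

Conversely, convergence in $L^2$ implies that of $c(t)$. We may therefore speak simply of a solution converging.

\section{Convergence for a Lipschitz stress}\label{s:lip}

In this section only (H1)--(H3) are assumed. Since $\sigma$ is proper and locally Lipschitz, Banach's indicatrix theorem shows that for a.e.\ $s$ the equation $\sigma(z)=s$ has finitely many roots.

\subsection{Solutions taking finitely many values}

\begin{theorem}\label{t:fin}
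Every step solution converges to an equilibrium.
\end{theorem}
\begin{proof}
If not, then by Lemma \ref{l:c} we can choose $s$ with $\liminf c<s<\limsup c$ and with $\sigma^{-1}(s)$ finite. The set $\{\sigma>s\}$ has finitely many components, on each of which $\Phi_s$ is constant. By Theorem \ref{t:BS}(iii), $\sigma(p_i)-c\to0$ for each $i$, so there are times $t_n\to\infty$ at which all particles lie in $\{\sigma>s\}$. Thus $V_s(p(t_n))$ takes only finitely many values. Being monotone, $V_s(p(t))$ is constant for large $t$.

Now take a large time at which $c=s$. The solution is not at rest, so $\sigma(p_i)<s<\sigma(p_l)$ for some $i,l$, and these inequalities persist on a time interval. Almost everywhere on that interval,
\[
\frac d{dt}V_s(p)=\sum_{\sigma(p_i)<s}m_i\big(c-\sigma(p_i)\big)
=\sum_{\sigma(p_i)<s\le\sigma(p_l)}m_im_l\big(\sigma(p_l)-\sigma(p_i)\big)>0,
\]
a contradiction.
\end{proof}

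\subsection{A weaker nondegeneracy condition}

We next show that a nonconvergent solution gives rise to a family of equilibria with fixed volume fractions.

\begin{proposition}\label{p:rel}
Let $J$ be a compact interval of positive length in $(\liminf c,\limsup c)$. Let $0<r_0<\dots<r_n$ satisfy $\sigma(r_k)\notin J$ and $\sigma^{-1}(J)\subset(r_0,r_n)$. Then there is a probability vector $\lambda\in\mathbb R^n$ such that for every $s\in J$ some $e\in\omega(p_0)$ has stress $s$ and satisfies
\[
\meas\{r_{k-1}<e<r_k\}=\lambda_k,\qquad1\le k\le n.
\]
\end{proposition}
\begin{proof}
Choose $h>0$ and neighbourhoods of the $r_k$ on which $\operatorname{dist}(\sigma,J)\ge h$. Let $\psi_k$ be a smooth function equal to $\chi_{(r_{k-1},r_k)}$ outside these neighbourhoods. If $c(t)\in J$, then $|p_t|\ge h$ wherever $\psi_k'(p)\ne0$, and so
\[
\Big|\frac d{dt}\int_0^1\psi_k(p)\,dx\Big|\le h^{-1}\|\psi_k'\|_\infty\|p_t\|_2^2.
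\]
There are intervals $[t_j,t_j']$, with $t_j\to\infty$, which $c$ maps onto $J$. By Theorem \ref{t:BS}(iii) the oscillation of $\int_0^1\psi_k(p)\,dx$ on them tends to zero. After passing to a subsequence, this integral therefore tends to a constant $\lambda_k$, uniformly on $[t_j,t_j']$. Given $s\in J$, choose $t_j''\in[t_j,t_j']$ with $c(t_j'')=s$, and let $e$ be a limit point of $p(t_j'')$. Then $e$ has stress $s$, and $\lambda_k=\int_0^1\psi_k(e)\,dx=\meas\{r_{k-1}<e<r_k\}$.
\end{proof}

For a probability vector $\lambda\in\mathbb R^n$, let $N_\lambda$ be the set of $s$ for which $\sigma(z)=s$ has exactly $n$ roots $z_1(s)<\dots<z_n(s)$ and
\begin{equation}\label{e:rel}
\sum_{k=1}^n\lambda_kz_k(s)=\mu.
\end{equation}

\begin{theorem}\label{t:nd}
If every $N_\lambda$ has measure zero, then $T(t)p_0$ converges for every $p_0\in X$. If $\sigma$ is $C^1$, it suffices that no $N_\lambda$ contains an interval.
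\end{theorem}
\begin{proof}
Suppose that a solution does not converge, so that $\liminf c<\limsup c$. Almost every $s$ between these numbers has finitely many preimages. For each such $s$ we can choose rationals $r_0<z_1(s)<r_1<\dots<z_n(s)<r_n$ and an interval $J\ni s$ with rational endpoints satisfying the hypotheses of Proposition \ref{p:rel}. There are countably many choices, so one of them serves for a set of $s$ that is not null. The vector $\lambda$ given by the proposition satisfies \eqref{e:rel} on this set.

If $\sigma$ is $C^1$, Sard's theorem allows us to take $J$ to consist of regular values, with the $r_k$ separating the components of $\sigma^{-1}(J)$. Then $J\subset N_\lambda$.
\end{proof}

\begin{remark}
Differentiating \eqref{e:rel} shows that condition (NC) of \citet{BS} implies the second hypothesis of Theorem \ref{t:nd}. So does their condition (NC3) for analytic cubic-like $\sigma$, since they show that in this case \eqref{e:rel} can hold on an interval only with equal weights.
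\end{remark}

\section{Generic convergence}\label{s:gen}

From now on we impose no nondegeneracy condition. In addition to (H1)--(H3) we assume\medskip

\noindent(M) $(0,\infty)$ is a finite union of intervals on each of which $\sigma$ is strictly monotone.\medskip

\noindent This is automatic if $\sigma$ is real analytic. Let $\mathcal C$ be the finite set of local extreme values of $\sigma$. Let $D$ be the spinodal region, that is, the open set of points near which $\sigma$ is decreasing.

If $J$ is an interval disjoint from $\mathcal C$, then $\sigma^{-1}(J)$ consists of an odd number of disjoint intervals $I_1<\dots<I_n$. The inverse functions $z_k:J\to I_k$ are continuous, increasing for odd $k$ and decreasing for even $k$. We speak of \emph{odd} and \emph{even intervals} accordingly. Between $I_k$ and $I_{k+1}$ the values of $\sigma$ lie above $J$ if $k$ is odd, and below $J$ if $k$ is even. If $J$ is compact, a solution of \eqref{e:scalar} cannot leave an odd interval while $c(t)$ stays in the interior of $J$.

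The form of the equation is unchanged when the signs of both strain and stress are reversed. Cases described below as \emph{symmetric} are obtained in this way, with $\{\sigma>s\}$ in place of $\{\sigma<s\}$ in \eqref{e:V} and the corresponding inequalities reversed.

\subsection{Stable equilibria}

\begin{definition}
An equilibrium is \emph{stable} if $\sigma$ is increasing in a neighbourhood of each of its finitely many values.
\end{definition}

The name is justified by Proposition \ref{p:stab}. Its proof uses the following barrier for the mean stress.

\begin{lemma}\label{l:bar}
For each $d>0$ there is $\eta(d)>0$ with the following property. Let $q,e\in X$ take values in $K$, where $e$ is an equilibrium with stress $s$. Let $\meas A\ge1-\eta(d)$, and suppose that for $x\in A$ the function $\sigma$ is increasing between $q(x)$ and $e(x)$.
\begin{enumerate}
\item[\rm(i)] If $s'\le s-d$ and $\sigma(q)\ge s'$ on $A$, then $\int_0^1\sigma(q)\,dx>s'$.
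\item[\rm(ii)] If $s'\ge s+d$ and $\sigma(q)\le s'$ on $A$, then $\int_0^1\sigma(q)\,dx<s'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\eta=\eta(d)$. If (i) fails, then $\int_A(\sigma(q)-s')\,dx\le2M\eta$. By Chebyshev's inequality, $\sigma(q)\le s-d/2$ on a subset of $A$ of measure at least $1-\eta'$, where $\eta'=(1+4M/d)\eta$. On this subset $e-q\ge d/(2L)$. Hence
\[
0=\int_0^1(e-q)\,dx\ge(1-\eta')\frac d{2L}-b\eta',
\]
which is false if $\eta$ is small enough. Part (ii) is symmetric.
\end{proof}

\begin{proposition}\label{p:stab}
Suppose that $T(t)p_0$ converges to a stable equilibrium $e$. For every $\varepsilon>0$ there are $\tau\ge1$ and a neighbourhood $U$ of $p_0$ in $X$ such that $\|T(t)q-e\|_2<\varepsilon$ for all $q\in U$ and $t\ge\tau$.
\end{proposition}
\begin{proof}
Let $s$ be the stress of $e$. Choose $d>0$ so small that each value $z$ of $e$ lies in an interval $I(z)$, of length less than $\varepsilon/2$, which $\sigma$ maps increasingly onto $[s-d,s+d]$. Take $0<\eta\le\eta(d)$ with $b\sqrt\eta<\varepsilon/2$. By continuity of the semiflow there are $\tau\ge1$ and $U$ such that, for every solution starting in $U$, we have $|c(\tau)-s|<d$ and the set
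\[
A=\{x:p(x,\tau)\in I(e(x))\}
\]
has measure at least $1-\eta$. As long as $|c-s|<d$, we have $p(x,t)\in I(e(x))$ on $A$. By Lemma \ref{l:bar} there can be no first time after $\tau$ at which $|c-s|=d$. Hence $\|p(t)-e\|_2\le\varepsilon/2+b\sqrt\eta$ for all $t\ge\tau$.
\end{proof}

\subsection{Reduction to one unstable particle}

Our aim is now to show that data with stable limits are dense. The basic tool is a variant of the $L^1$ contraction property, in which particles on decreasing branches are counted negatively.

\begin{lemma}\label{l:sign}
Let $J$ be an interval disjoint from $\mathcal C$. Let $p,\tilde p$ solve \eqref{e:ode} with the same masses, and suppose that on some time interval $p_i,\tilde p_i\in I_{k(i)}$ for every $i$. Put $\epsilon_i=(-1)^{k(i)+1}$, $\Delta_i=\sigma(\tilde p_i)-\sigma(p_i)$ and
\[
R=\sum_i\epsilon_im_i|\tilde p_i-p_i|.
\]
Then a.e.\ on that time interval
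\begin{equation}\label{e:R}
\dot R=-\frac12\sum_{i,l}m_im_l(\sgn\Delta_i-\sgn\Delta_l)(\Delta_i-\Delta_l)\le0.
\end{equation}
\end{lemma}
\begin{proof}
We have $\epsilon_i\sgn(\tilde p_i-p_i)=\sgn\Delta_i$ and $\frac d{dt}(\tilde p_i-p_i)=\sum_lm_l(\Delta_l-\Delta_i)$. Hence $\dot R=\sum_{i,l}m_im_l(\Delta_l-\Delta_i)\sgn\Delta_i$, and \eqref{e:R} follows by symmetrizing.
\end{proof}

The constant equilibrium $\mu$ needs separate treatment, because it exists for every choice of masses.

\begin{lemma}\label{l:const}
Suppose that the equilibrium $\mu$ is not stable. Then every nonempty open $U\subset X$ has a nonempty open subset from which no step solution converges to $\mu$.
\end{lemma}
\begin{proof}
By (M) and symmetry we may suppose that $\sigma$ is decreasing on some $[\mu,\mu+h]$. We may also suppose that some step solution starting in $U$ converges to $\mu$. Its largest particle $\zeta$ satisfies $\zeta\ge\mu$. Adjoin a particle $\xi>\zeta$ of mass zero. By Lemma \ref{l:gap}, $\xi(\tau)>\mu+h$ for arbitrarily large $\tau$.

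Fix $s\in(\sigma(\mu+h),\sigma(\mu))$. Then $\Phi_s$ vanishes on an open neighbourhood of $\mu$ and is positive on $[\mu+h,\infty)$. Choose $\tau\ge1$ as above, so large that all particles other than $\xi$ lie in this neighbourhood. Give $\xi$ a small positive mass at time $\tau$, rescaling the other masses and translating the positions so as to remain in the constraint set. By Lemma \ref{l:open} we obtain $q\in U$ with $V_s(T(\tau)q)>0$. This inequality defines an open subset of $U$. It excludes convergence to $\mu$, since $V_s$ is nondecreasing and $V_s(\mu)=0$.
\end{proof}

\begin{proposition}\label{p:one}
Let $U\subset X$ be nonempty and open, and let $\eta>0$. There is a step solution starting in $U$ for which either the limit is stable, or the limiting stress is not in $\mathcal C$ and exactly one particle, of mass less than $\eta$, converges to a point of $D$.
\end{proposition}
\begin{proof}
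If $\mu$ is stable and is the limit of a step solution from $U$, we are done. Otherwise, using Lemma \ref{l:const} if necessary, we may assume that no step solution from $U$ converges to $\mu$.

Take a step datum in $U$ and subdivide its partition to obtain $N$ masses in $(0,\eta)$. Only finitely many vectors $q\ne(\mu,\dots,\mu)$ satisfy $\sigma(q_1)=\dots=\sigma(q_N)\in\mathcal C$. For each of them the equation $\sum_im_i(q_i-\mu)=0$ defines a nowhere dense set of probability vectors $m$. By Lemma \ref{l:open} we may assume that the masses satisfy none of these equations.

Fix the partition, and let $\mathcal V$ be the set of initial positions for which the datum belongs to $U$. This is a nonempty open subset of the hyperplane $\sum_im_iq_i=\mu$. By Theorem \ref{t:fin} every solution from $\mathcal V$ converges, and by the choice of masses its limiting stress is not in $\mathcal C$. Hence $\mathcal V$ is the union of the countably many relatively closed sets defined by the conditions
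\[
p_i(t)\in I_{k(i)}\quad\text{for all }i\text{ and all }t\ge\tau.
\]
Here $\tau\in\mathbb N$, the intervals $I_k$ correspond to a compact interval $J$ with rational endpoints and disjoint from $\mathcal C$, and $k(\cdot)$ is arbitrary. By Baire's theorem one of these sets contains a nonempty open set $\mathcal V'$.

Suppose that $k(i)$ and $k(l)$ are both even for some $i\ne l$. The time-$\tau$ map of \eqref{e:ode} is a local homeomorphism of the hyperplane. So there are distinct solutions $p,\tilde p$ from $\mathcal V'$ which at time $\tau$ differ only in the components $i$ and $l$. Then $R(\tau)<0$, and by Lemma \ref{l:sign} we have $\lim_{t\to\infty}R(t)<0$. But the limits $e,\tilde e$ are equilibria, with stresses $s,\tilde s$ say, so that
\[
\lim_{t\to\infty}R(t)=\sgn(\tilde s-s)\sum_im_i(\tilde e_i-e_i)=0.
\]
Thus at most one $k(i)$ is even, and any solution from $\mathcal V'$ has the required property.
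\end{proof}

\subsection{Removal of the unstable particle}

Let $U\subset X$ be nonempty and open. Choose $d\in(0,1]$ such that distinct elements of $\mathcal C$ differ by more than $2d$, and apply Proposition \ref{p:one} with $\eta=\eta(d)$. Suppose that the second alternative holds, with limit $e^*$ of stress $s_*$.

At least one of $[s_*-d,s_*]$ and $[s_*,s_*+d]$ is disjoint from $\mathcal C$. By symmetry we suppose it is the first. Put $s_0=s_*-d$ and choose $s_1\in(s_*,s_*+1]$ so that $J=[s_0,s_1]$ is disjoint from $\mathcal C$. We have no lower bound for $s_1-s_*$ in terms of the masses, which is why the unstable particle has to be removed gradually.

One particle converges to a point of an even interval $I_j$. We call the others \emph{principal}. Each of them converges to a point of an odd interval, which we call its own interval. The principal particles will keep their masses throughout. Lemma \ref{l:bar}(i), with $e=e^*$, gives the following for every state in $X$ with values in $K$:
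\begin{equation}\label{e:low}
\text{if the principal particles lie in their own intervals, then }c>s_0.
\end{equation}

We say that a step solution starting in $U$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] its limiting stress lies in $(s_0,s_*]$;
\item[(b)] it includes the principal particles, and each converges to a point of its own interval;
\item[(c)] at most one particle converges to a point of $I_j$, and all the others converge to points of odd intervals.
\end{enumerate}
Its \emph{unstable mass} is the mass of the particle converging in $I_j$, or zero if there is none. The solution with limit $e^*$ is admissible.

Let $w=\min_J(z_{j+1}-z_j)\in(0,b]$, and fix $\kappa\in(0,\frac12)$ with
\begin{equation}\label{e:kappa}
\kappa b\le\frac w4,\qquad2M\kappa<\frac w{4b}(s_1-s_*).
\end{equation}

\begin{lemma}\label{l:peel}
If there is an admissible solution with unstable mass $m>0$, then there is one with unstable mass at most $(1-\kappa)m$.
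\end{lemma}
\begin{proof}
Let $p$ be the given solution, $e$ its limit, $s$ the stress of $e$, and $\zeta$ the particle converging to $z_j(s)$. Let $m_0$ be the least of its masses. Since $s$ is interior to $J$, there are $\tau\ge1$ and $\delta>0$ such that for $t\ge\tau$ each particle $p_i$ lies in a fixed interval $I_{k(i)}$, at distance at least $2\delta/m_0$ from the endpoints.

Regard $\zeta$ as two coincident particles of masses $\kappa m$ and $(1-\kappa)m$. At time $\tau$ move them respectively to
\[
u(\tau)=\zeta(\tau)-(1-\kappa)\varepsilon,\qquad v(\tau)=\zeta(\tau)+\kappa\varepsilon,
\]
leaving the other particles in place. This preserves the mean. For small $\varepsilon\in(0,\delta)$, Lemma \ref{l:open} shows that the resulting solution $\tilde p$ starts in $U$. We denote its mean stress by $\tilde c$, and write $\sum'$ for sums over the particles other than $u,v$.\medskip

\noindent(\textit{Initial separation}) Let $[\tau,t_\varepsilon)$ be the maximal interval on which $v-u<\delta$ and each $\tilde p_i$ lies in the interior of $I_{k(i)}$. Since $R(\tau)<0$, Lemma \ref{l:sign} and the equality of the means give, on this interval,
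\begin{align*}
m\,|\kappa(u-\zeta)+(1-\kappa)(v-\zeta)|&\le{\sum}'m_i|\tilde p_i-p_i|\\
&<m\big(\kappa|u-\zeta|+(1-\kappa)|v-\zeta|\big).
\end{align*}
It follows that $u-\zeta$ and $v-\zeta$ have strictly opposite signs, so $u<\zeta<v$. The right-hand side is then at most $\delta$, and every particle of $\tilde p$ is within $\delta/m_0$ of the corresponding particle of $p$. Thus no particle approaches an endpoint of its interval. By Lemma \ref{l:gap}, $t_\varepsilon$ is finite, and $v-u=\delta$ at time $t_\varepsilon$.

Since $\frac d{dt}(v-u)\le L(v-u)$, we have $t_\varepsilon\to\infty$ as $\varepsilon\to0$, and $v-u\ge\delta\exp(-L)$ on $[t_\varepsilon-1,t_\varepsilon]$. On this last interval, therefore, $\sigma(u)-\sigma(v)\ge\gamma$ for some $\gamma>0$ independent of $\varepsilon$. Also $\sigma(u)>\sigma(\zeta)>\sigma(v)$. Retaining in \eqref{e:R} only the terms for the pair $u,v$, we get
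\[
R(t_\varepsilon)\le-2\kappa(1-\kappa)m^2\gamma.
\]
As $p(t_\varepsilon)\to e$, we may fix $\varepsilon$ so small that
\[
\sum_i\epsilon_im_i|\tilde p_i(t_\varepsilon)-e_i|<0,
\]
where the sum includes $u$ and $v$, for which $e_i=z_j(s)$. For $z\in I_{k(i)}$ we have
\[
\epsilon_i|z-e_i|=\int_{e_i}^z\sgn(\sigma(r)-s)\,dr=z-e_i-2\big(\Phi_s(z)-\Phi_s(e_i)\big).
\]
Hence $V_s(\tilde p(t_\varepsilon))>V_s(e)$. By monotonicity of $V_s$,
\begin{equation}\label{e:above}
\sum_im_i\big(\Phi_s(\tilde p_i(t))-\Phi_s(e_i)\big)>0\qquad\text{for all }t\ge t_\varepsilon.
\end{equation}

\noindent(\textit{Confinement of the stress}) We have $s_0<\tilde c(t_\varepsilon)<s_1$, since all particles are then interior to their intervals. Let $t\ge t_\varepsilon$ be such that $s_0<\tilde c<s_1$ on $[t_\varepsilon,t)$. At time $t$ the particles other than $u,v$ are still in their odd intervals, and
\[
z_{j-1}(s_0)\le u<v\le z_{j+1}(s_1).
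\]
In particular $\tilde c(t)>s_0$ by \eqref{e:low}. The particles other than $u,v$ make nonpositive contributions to \eqref{e:above}, and so $v>z_j(s)$. Consequently $u$ is the only particle at which $\sigma$ can exceed $s_1$.

We claim that
\begin{equation}\label{e:mass}
\meas\{x:\sigma(\tilde p(x,t))\le s\}\ge\frac{mw}{4b}.
\end{equation}
If $v\le z_{j+1}(s)$, then $\sigma(v)\le s$, and the claim holds because $v$ has mass at least $m/2$. If $v>z_{j+1}(s)$, conservation of the mean and \eqref{e:kappa} give
\[
{\sum}'m_i(e_i-\tilde p_i)\ge(1-\kappa)mw-\kappa mb\ge\frac{mw}4.
\]
The particles in this sum with $\tilde p_i<e_i$ then have total mass at least $mw/(4b)$, and they satisfy $\sigma(\tilde p_i)<s$. This proves \eqref{e:mass}. Using $s\le s_*$ and \eqref{e:kappa}, we deduce that
\[
\tilde c(t)-s_1\le2M\kappa m-\frac{mw}{4b}(s_1-s_*)<0.
\]
Hence $s_0<\tilde c(t)<s_1$ for all $t\ge t_\varepsilon$, and the preceding conclusions hold for all such $t$.\medskip

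\noindent(\textit{The new limit}) By Theorem \ref{t:fin}, $\tilde p$ converges. Its limiting stress exceeds $s_0$, by \eqref{e:low} applied to the limit, and is at most $s$, by \eqref{e:mass}. The limits of $u$ and $v$ lie in the interiors of $I_{j-1}$, $I_j$ or $I_{j+1}$, and by Lemma \ref{l:gap} they are not both in $I_j$. So $\tilde p$ is admissible, with unstable mass $0$, $\kappa m$ or $(1-\kappa)m$.
\end{proof}

\begin{theorem}\label{t:dense}
Assume {\rm(H1)--(H3)} and {\rm(M)}. The step data whose solutions converge to stable equilibria are dense in $X$.
\end{theorem}
\begin{proof}
Let $U$ be nonempty and open. We may suppose that we are in the situation described above. Repeated use of Lemma \ref{l:peel} gives an admissible solution $p$ with unstable mass $m\le\eta(s_1-s_*)$. If $m=0$, its limit $e$ is stable. Otherwise let $\zeta$ be the unstable particle, and choose $\tau\ge1$ so that for $t\ge\tau$ each particle is interior to the interval containing its limit.

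For $\theta\in[0,1]$, replace $\zeta$ at time $\tau$ by two particles
\[
u(\tau)=\zeta(\tau)-(1-\theta)\varepsilon,\qquad v(\tau)=\zeta(\tau)+\theta\varepsilon,
\]
of masses $\theta m$ and $(1-\theta)m$. By Lemma \ref{l:open} and compactness, we can fix $\varepsilon>0$ so that, for every $\theta$, the new state is reached from $U$ and $u(\tau),v(\tau)$ are interior to $I_j$.

The mean stress of each new solution remains in $(s_0,s_1)$ for $t\ge\tau$. Indeed, while it does so, the particles other than $u,v$ stay in their odd intervals. The value $s_0$ is then excluded by \eqref{e:low}, and the value $s_1$ by Lemma \ref{l:bar}(ii) applied with the equilibrium $e$. Define
\begin{align*}
\Theta_-&=\{\theta:u(t)<\min I_j\text{ for some }t\ge\tau\},\\
\Theta_+&=\{\theta:v(t)>\max I_j\text{ for some }t\ge\tau\}.
\end{align*}
These sets are relatively open in $[0,1]$, and by Lemma \ref{l:gap} they cover it. When $\theta=0$ the particle $u$ has no mass and $v=\zeta$. Thus $0\notin\Theta_+$, and so $0\in\Theta_-$. Likewise $1\in\Theta_+\setminus\Theta_-$. Since $[0,1]$ is connected, some $\theta\in(0,1)$ belongs to both sets.

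For this $\theta$ neither particle can return to $I_j$, because $\sigma(\min I_j)=s_1$ and $\sigma(\max I_j)=s_0$. The solution converges by Theorem \ref{t:fin}, and the same two barriers place its limiting stress in $(s_0,s_1)$. All values of the limit therefore lie in odd intervals, and the limit is stable.
\end{proof}

\subsection{General initial data}

\begin{theorem}\label{t:res}
Assume {\rm(H1)--(H3)} and {\rm(M)}. There is a dense $G_\delta$ subset of $X$ such that, for each $p_0$ in it, $T(t)p_0$ converges to an equilibrium $\bar p$ with $\bar p(x)\notin D$ for a.e.\ $x$, and
\[
\sup_{t\ge0}\|T(t)q-T(t)p_0\|_2\to0\qquad\text{as }q\to p_0\text{ in }X.
\]
\end{theorem}
\begin{proof}
Let $O_n$ be the union of the open sets $U$ for which there are a stable equilibrium $e$ and a time $\tau$ with $\|T(t)q-e\|_2<1/n$ for all $q\in U$ and $t\ge\tau$. By Theorem \ref{t:dense} and Proposition \ref{p:stab}, $O_n$ is dense. Hence so is $\bigcap_nO_n$.

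If $p_0\in\bigcap_nO_n$, then $T(t)p_0$ is Cauchy as $t\to\infty$. Its limit is an $L^2$ limit of stable equilibria, and so takes values outside the open set $D$. For $q$ near $p_0$ and $t\ge\tau$ we have $\|T(t)q-T(t)p_0\|_2<2/n$. Together with continuity of the semiflow on $[0,\tau]$, this gives the last assertion.
\end{proof}

To obtain an open set of convergent solutions we must also exclude small oscillations near a stable equilibrium. For an open interval $J$ disjoint from $\mathcal C$, with inverse functions $z_1,\dots,z_n$, consider the linear space
\[
\Lambda(J)=\Big\{\lambda\in\mathbb R^n:\sum_k\lambda_k(z_k(s)-\mu)=0\text{ for all }s\in J\Big\}.
\]
We call $J$ \emph{rigid} if $\Lambda(J')=\Lambda(J)$ for every nonempty open interval $J'\subset J$. Passing to a subinterval can only enlarge $\Lambda$, so a subinterval for which its dimension is greatest is rigid. Thus the union of the rigid intervals is dense in $\mathbb R$.

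\begin{lemma}\label{l:rigid}
If $T(t)p_0$ converges to a stable equilibrium $e$ whose stress lies in a rigid interval $J$, then all solutions starting near $p_0$ converge.
\end{lemma}
\begin{proof}
The probability vectors in $\Lambda(J)$ form a compact set. None of them is supported on odd indices, since $\sum_k\lambda_kz_k$ would then be strictly increasing. So there is $\nu>0$ such that they all satisfy $\sum_{k\text{ even}}\lambda_k\ge\nu$.

The values of $e$ are at positive distance from $D$. Hence, by Proposition \ref{p:stab}, for $q$ near $p_0$ every $e'\in\omega(q)$ has stress in $J$ and satisfies $\meas\{e'\in D\}<\nu$. Suppose that $T(t)q$ does not converge. Apply Proposition \ref{p:rel} on a compact subinterval of $J$, with the $r_k$ separating the branches. It gives a probability vector $\lambda$ which satisfies \eqref{e:rel} on that subinterval and consists of the volume fractions of some $e'\in\omega(q)$. By rigidity $\lambda\in\Lambda(J)$. Thus $\meas\{e'\in D\}\ge\nu$, a contradiction.
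\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:open}
Assume {\rm(H1)--(H3)} and {\rm(M)}, and let $\mu>0$ be arbitrary. There is an open and dense set $O\subset X$ such that, for every $p_0\in O$ with $p_0>0$ a.e., the solution of $(P)$ converges to an equilibrium in $L^2(0,1)$ and almost everywhere as $t\to\infty$.
\end{theorem}
\begin{proof}
It suffices to find, in any nonempty open $U\subset X$, a nonempty open subset with the stated convergence property.\medskip

\noindent\textit{Case 1: some step solution from $U$ has a nonconstant stable limit $e$.} Let $s$ be the stress of $e$, and number the particles so that $e_1<e_2$. Choose $d>0$ and intervals $I(e_i)\ni e_i$ which $\sigma$ maps increasingly onto $[s-d,s+d]$, with inverses $\varphi_i$. Fix a time $\tau$ at which each $p_i$ is interior to $I(e_i)$. For any masses, the box $\prod_iI(e_i)$ is positively invariant for \eqref{e:ode}, since the vector field does not point outwards on its faces.

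Take $s'<s$ close to $s$ and belonging to a rigid interval, and put
\[
\theta=\frac{\mu-\sum_im_i\varphi_i(s')}{\varphi_2(s')-\varphi_1(s')}.
\]
Then $\theta>0$, and $\theta\to0$ as $s'\to s$. At time $\tau$ transfer mass $\theta$ from the first particle to the second, and translate all particles so as to restore the mean. If $s'$ is close enough to $s$, the new state lies in the box and is reached from $U$. The new masses satisfy $\sum_i\tilde m_i\varphi_i(s')=\mu$, and $\sum_i\tilde m_i\varphi_i$ is strictly increasing. The new solution therefore converges to a stable equilibrium with stress $s'$, and Lemma \ref{l:rigid} applies.\medskip

\noindent\textit{Case 2: there is no such step solution.} By Theorem \ref{t:dense}, the equilibrium $\mu$ is stable, and the data whose solutions converge to $\mu$ are dense in $U$. Put $s=\sigma(\mu)$ and
\[
z_+=\inf\{z>\mu:\sigma(z)<s\},\qquad z_-=\sup\{z<\mu:\sigma(z)>s\},
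\]
ignoring either point if the corresponding set is empty. Then $\sigma(z_\pm)=s$, and by (M) there is $\rho>0$ such that $\sigma$ is decreasing on each interval $[z_\pm-\rho,z_\pm+\rho]$. Choose $h>0$ smaller than $|\sigma-s|$ at the endpoints of these intervals. By Proposition \ref{p:stab} there are $\tau\ge1$ and a nonempty open $U'\subset U$ such that $|c(t)-s|<h$ for $t\ge\tau$ and all solutions from $U'$.

Let $p_0\in U'$ be positive a.e. By Lemma \ref{l:c} it is enough to show that every $e\in\omega(p_0)$ has stress $s$. Suppose that some $e$ has smaller stress. Then $e>\mu$ on a set of positive measure, so $z_+$ exists and $e\ge z_+$ on this set.

For $t\ge\tau$, solutions of \eqref{e:scalar} can cross $z_++\rho$ only to the right, and $z_+-\rho$ only to the left. The first fact implies that
\begin{equation}\label{e:cap}
T(t)q\le z_++\rho\quad\text{a.e., for all }q\in U'\text{ and }t\ge\tau.
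\end{equation}
Indeed, a failure of this bound would persist for nearby data and later times, so that no nearby solution could converge to $\mu$. The second fact implies that the sets $\{p(\cdot,t)\ge z_+-\rho\}$ decrease with $t\ge\tau$. Their intersection $E$ has measure at least $\meas\{e\ge z_+\}>0$. By \eqref{e:cap}, Lemma \ref{l:gap} and uniqueness for \eqref{e:scalar}, there is a single function $\zeta$ with $p(x,t)=\zeta(t)$ for a.e.\ $x\in E$ and all $t>0$. By continuity in $L^2$, $\zeta$ extends continuously to $t=0$, and $p_0=\zeta(0)$ on $E$. In particular $\zeta(0)>0$.

Let $g$ solve
\begin{equation}\label{e:g}
\dot g=\sigma(\zeta)-\sigma(\zeta+g),\qquad g(0)=\tfrac12\zeta(0).
\end{equation}
This solution exists near $t=0$. For $t>0$ the function $\xi=\zeta+g$ solves \eqref{e:scalar}, so $g$ exists for all $t\ge0$ and remains positive. By Lemma \ref{l:gap}, $\xi(t_1)>z_++\rho$ for some $t_1\ge\tau$.

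Choose $E_n\subset E$ with $0<\meas E_n\to0$. Choose step data $q_n\to p_0$ in $X$ which are constant on $E\setminus E_n$ and on $E_n$, with values tending to $\zeta(0)$ and $\xi(0)$ respectively. Let $\zeta_n,\xi_n$ be the corresponding particles. Since
\[
|\zeta_n(t)-\zeta(t)|^2\meas(E\setminus E_n)\le\|T(t)q_n-T(t)p_0\|_2^2,
\]
we have $\zeta_n\to\zeta$ uniformly on $[0,t_1]$. The difference $\xi_n-\zeta_n$ satisfies the differential equation in \eqref{e:g} with $\zeta_n$ in place of $\zeta$. By continuous dependence it converges to $g$ on $[0,t_1]$. Thus for large $n$ we have $q_n\in U'$ and $\xi_n(t_1)>z_++\rho$, contradicting \eqref{e:cap}.

A stress larger than $s$ is excluded symmetrically, using $z_-$ and $g(0)=-\frac12\zeta(0)$. It is here that positivity of $p_0$ is needed, to ensure that $\zeta(0)>0$.
\end{proof}

\begin{remark}
The requirement $p_0>0$ a.e.\ is the usual condition of noninterpenetration, and it was used only in Case 2. It can be dropped if $\mu$ is not a stable equilibrium, since that case then does not occur. It can also be dropped, for every $\mu$, if $\sigma$ is real analytic. For then $(\sigma(\mu)-h,\sigma(\mu))$ and $(\sigma(\mu),\sigma(\mu)+h)$ are rigid for small $h$, and the proof of Lemma \ref{l:rigid}, applied to these two intervals, covers Case 2.
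\end{remark}

\section{Discussion}

In general the set $O$ in Theorem \ref{t:open} cannot be taken to be all of $X$. The nonconvergent solutions of \citet{PP} are bounded. After translating the strain and altering $\sigma$ outside their range, they become positive solutions for a stress satisfying (H1)--(H3) and (M). Theorem \ref{t:open} shows that, for every such stress, the positive data giving nonconvergence form a nowhere dense set. Two questions are left open.\medskip

\noindent(i) General stresses: We have not proved generic convergence under (H1)--(H3) alone. If $\sigma$ has infinitely many local extrema, or is constant on an interval, then Theorems \ref{t:fin} and \ref{t:nd} still apply. However, a perturbation of the masses need no longer move the limiting stress off the extreme values, and the separation $d$ used in \eqref{e:low} need not exist.\medskip

\noindent(ii) Smooth data: Since $O$ is open and dense, the smooth positive data in $O$ are dense in $X$. Our perturbations are small only in integral norms, though, and we do not know whether convergence is generic in the topology of $C^k$, or in a measure-theoretic sense, when the number of phases is arbitrary.

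\end{document}
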